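\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RNC}{\mathsf{RNC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Parallel Arborescence Packing in Eulerian and Related Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parallel complexity of Edmonds' branching theorem (1973), which states that every rooted $k$-connected digraph contains $k$ arc-disjoint spanning arborescences. The \emph{union} of such a packing solves a linear matroid intersection problem, and has been computable in $\RNC$ since the early 1990s. The known methods for separating the union into $k$ arborescences are sequential.
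\medskip

We show that the packing itself can be computed in $\RNC$, for \emph{every} $k$, in all Eulerian digraphs, and more generally whenever no vertex other than the root has larger out-degree than in-degree. This includes all undirected graphs, with each edge usable once in each direction. Along the way we show that any prescribed set of vertices of a $k$-connected Eulerian digraph can be split off in $\RNC$ while preserving $k$-connectivity.
\medskip

For arbitrary digraphs with $m$ arcs we obtain depth $k^2\polylog(m)$, which places the problem in $\RNC$ for polylogarithmic $k$. Arbitrary digraphs with larger $k$ remain open.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic goal in parallel computation is to construct, in polylogarithmic depth, the objects promised by the min--max theorems of combinatorial optimization. For matchings and arc-disjoint paths this was achieved with randomization by Karp, Upfal, and Wigderson~\cite{KUW86} and by Mulmuley, Vazirani, and Vazirani~\cite{MVV87}, and the bipartite case has recently been derandomized~\cite{CGGRT26}. For edge-disjoint spanning trees it was achieved by Narayanan, Saran, and Vazirani~\cite{NSV94}. This paper concerns the directed counterpart of the last problem.

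Let $D=(V,A)$ be a digraph with a root $r$, and let $\rho(X)$ be the number of arcs entering a set $X\subseteq V$. Parallel arcs are allowed and are listed individually in the input. We call $D$ \emph{rooted $k$-connected} if $\rho(X)\ge k$ for every nonempty $X\subseteq V-r$. An \emph{arborescence} is a spanning tree directed away from $r$, and a \emph{$k$-packing} is a family of $k$ arc-disjoint arborescences. Edmonds~\cite{Edm73} proved that every rooted $k$-connected digraph has a $k$-packing. Packings give optimal broadcast schemes without coding. In undirected graphs, with each edge replaced by two opposite arcs, they also underlie static failover routing~\cite{CGM14}.

Sequential algorithms for finding a packing have been improved over five decades~\cite{Tar74,Lov76,Gab95,BHKP08}, and Fleischmann, Saranurak, Wang, and Zhou~\cite{FSWZ26} have just reached almost-linear time. Much less is known in parallel. A single arborescence of minimum weight can be found in $\NC$~\cite{Lov85}, and two disjoint ones can be obtained from the directed $s$--$t$ numberings of Cheriyan and Reif~\cite{CR94}. For larger $k$, linear matroid intersection~\cite{NSV94} finds the set of arcs used by a packing, and matroid union partitions this set into $k$ spanning trees. However, these trees ignore the directions of the arcs. Disjointness, acyclicity and the in-degree conditions are three separate matroid constraints, and the determinantal method handles two. To our knowledge, no algorithm of polylogarithmic depth was known for general $k$ even in undirected graphs, or for $k=3$ in digraphs.

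\subsection{Our Contributions}

\paragraph{Eulerian Digraphs.}
We resolve the problem for Eulerian digraphs, and for the larger class studied by Bang-Jensen, Frank, and Jackson~\cite{BFJ95}. Write $d^-(v)$ and $d^+(v)$ for the in-degree and out-degree of $v$.

\begin{theorem}\label{thm:main}
Let $D$ be a rooted $k$-connected digraph with $d^-(v)\ge d^+(v)$ for all $v\ne r$. A $k$-packing of $D$ can be computed in $\RNC$, where $k$ is part of the input.
\end{theorem}

A packing is easy to verify, so the algorithm can be made zero-error. Replacing every edge of a graph by two opposite arcs gives an Eulerian digraph, and hence:

\begin{corollary}
Given a $k$-edge-connected undirected graph and a root, one can compute in $\RNC$ a family of $k$ arborescences that together use every edge at most once in each direction.
\end{corollary}

Our main tool is a parallel version of the splitting-off theorems of Lov\'asz~\cite{Lov79} and Mader~\cite{Mad82}. These remove one vertex at a time, by joining its edges in pairs. The closest parallel result that we know is Bencz\'ur's $\RNC$ algorithm for undirected connectivity augmentation~\cite{Ben99}, a problem classically solved by splitting off a single vertex. We remove any set of vertices.

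\begin{theorem}\label{thm:split}
Let $D$ be a $k$-arc-connected Eulerian digraph and let $T$ be a nonempty set of vertices. One can compute in $\RNC$ arc-disjoint trails, with ends in $T$ and interior vertices outside $T$, such that the digraph on $T$ with one arc per trail is Eulerian and $k$-arc-connected.
\end{theorem}

The analogue for $2k$-edge-connected Eulerian graphs follows by taking an Eulerian orientation.

\paragraph{Beyond Eulerian Digraphs.}
Without a degree condition, our methods give a depth that is polynomial in $k$.

\begin{theorem}\label{thm:general}
In any rooted $k$-connected digraph with $m$ arcs, a $k$-packing can be computed with high probability in depth $k^2\polylog(m)$ and polynomial work.
\end{theorem}

We do not know how to remove the dependence on $k$ from this last bound.

\subsection{Technical Overview}

\subsubsection{Prior Work}

Sequential algorithms make progress in one of three ways.

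\paragraph{Growing a Tree.} Lov\'asz's proof~\cite{Lov76} adds one arc at a time to a partial arborescence, keeping the remaining arcs rooted $(k-1)$-connected. Which arcs are safe depends on all earlier choices.

\paragraph{Exchanging Edges.} The algorithm of~\cite{FSWZ26} first computes $k$ undirected spanning trees. It then corrects their directions by a sequence of exchanges, implemented with dynamic trees.

\paragraph{Splitting Off Vertices.} One can split off a vertex, pack the smaller digraph, and put the vertex back; see~\cite{BFJ95,BHKP08}. To put it back, one keeps for each tree the first visit to the vertex, and hands the other entering arcs to the trees that miss it. We follow this outline. The difficulty is that separately valid splittings can be jointly invalid, and that an independent set may contain only a $1/k$ fraction of the vertices. We therefore have to split off, and later restore, many \emph{adjacent} vertices at once.

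\subsubsection{Our New Algorithm for Eulerian Digraphs}

Each round removes an $\Omega(1/\log m)$ fraction of the vertices, so there are $O(\log^2 m)$ rounds.

\paragraph{Relaxing the Pairing.}
To split off $v$ we must match its leaving arcs to its entering arcs. If several leaving arcs may share an entering arc, the valid choices are the nonzero terms of one determinant, and we can optimize over them in $\RNC$. We then remove the sharing. When two arcs share an entering arc, at least one of them can be moved to any given unused entering arc, \emph{whatever the other vertices have done}. We guess the movable arc in every such pair. A sequential argument shows that in expectation half of the guesses can be honored together, and the determinant finds a set of moves that is at least as large.

\paragraph{Cut Counting and Sampling.}
The determinant cannot follow long chains of removed vertices. We sample the vertices to be removed, and use Karger's cut counting bound to show that only near-minimum cuts can force such a chain. The near-minimum cuts that matter for a given vertex are nested, so for most sampled vertices none of them does.

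\paragraph{Restoring Vertices in Batches.}
After a further subsampling, each arc of the smaller digraph represents a trail with $O(\log m)$ removed vertices. We restore these vertices in random batches. For a typical vertex of a batch, almost all spare entering arcs then come from vertices that already lie in every tree. The few others are given to trees chosen so that no cycle can form.

\subsection{Organization}

Section~\ref{sec:channels} develops the relaxed pairing problem. Section~\ref{sec:split} splits off many vertices at once, and Section~\ref{sec:restore} restores them. Section~\ref{sec:final} proves Theorems~\ref{thm:main} and~\ref{thm:split}, and Section~\ref{sec:general} proves Theorem~\ref{thm:general}.

\section{Choosing Channels in Parallel}\label{sec:channels}

\subsection{Preliminaries}

Digraphs have no loops. If $d^-(v)=d^+(v)$, we call this number the \emph{degree} $d(v)$. A \emph{trail} is a directed walk that repeats no arc. Throughout, $N$ is a sufficiently large power of two, polynomial in the input size, that bounds $k$ and the numbers of vertices and arcs of every digraph we handle. It stays fixed during the recursion. Logarithms are binary, and
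\[
\eps=\frac1{2000\log N},\qquad p=\frac{\eps}{100},\qquad L=20\log N,\qquad K=100\log N .
\]
Each randomized subroutine will fail with probability at most $N^{-10}$, which is what we mean by \emph{with high probability}. We use freely that sorting, following trails, computing depths in trees, and finding maximal independent sets and maximal matchings~\cite{Lub86} are in $\NC$. We also need the following.

\begin{theorem}[Karger and Stein~\cite{KS96}]\label{thm:count}
Let an undirected multigraph on at most $N$ vertices have minimum cut $\lambda>0$. For each integer $\alpha\ge1$ it has at most $(2N)^{2\alpha}$ cuts of size at most $\alpha\lambda$. For constant $\alpha$ they can be listed in $\RNC$.
\end{theorem}

\subsection{Channel Systems}

\begin{definition}
A \emph{channel system} consists of a set $Q$ of nodes containing $r$, a set of \emph{channels} $\sigma$ with $\tail(\sigma)\in Q$, and a set of \emph{ports} $b$ with $\head(b)\in Q-r$. An \emph{assignment} $\varphi$ maps ports to channels. If $\varphi(b)=\sigma$, we say that $b$ is a port \emph{of} $\sigma$ \emph{at} $\head(b)$.

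A channel \emph{touches} $X\subseteq Q$ if it has its tail or a port in $X$. It \emph{enters} $X$ if it touches $X$ and its tail is outside $X$. Let $\rho_\varphi(X)$ be the number of channels entering $X$. The assignment is \emph{feasible} if $\rho_\varphi(X)\ge k$ for all nonempty $X\subseteq Q-r$. Such a set $X$ is \emph{tight} if equality holds.
\end{definition}

The contribution of one channel to $\rho_\varphi(X)$ is $\mathbf 1[\text{it touches }X]-\mathbf 1[\text{its tail is in }X]$, which is submodular in $X$. So under a feasible assignment, the union and the intersection of two intersecting tight sets are tight. The next three claims adapt the uncrossing arguments of~\cite{Lov76,Mad82,BFJ95}. Write $\varphi[b\to\sigma']$ for the assignment obtained by moving $b$ to the channel $\sigma'$.

\begin{claim}\label{clm:block}
Suppose that $\varphi$ is feasible and $\varphi[b\to\sigma']$ is not. Then there is a tight set $X\ni\head(b)$ such that $\varphi(b)$ enters $X$, the only port of $\varphi(b)$ in $X$ is $b$, and $\sigma'$ touches $X$ under $\varphi$.
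\end{claim}
\begin{proof}
Take a set $X$ violated after the move. The move can only make $\varphi(b)$ stop touching $X$ and make $\sigma'$ start touching it. So $X$ was tight, the first change occurred, and the second did not.
\end{proof}

\begin{claim}\label{clm:shift}
Let $\varphi$ be feasible, and let $b$ be the only port of a channel with tail $v\neq r$. Let $S$ be a nonempty set of channels such that $\varphi[b\to\sigma']$ is infeasible for all $\sigma'\in S$. Then there is a tight set $X$, with $\head(b)\in X$ and $v\notin X$, that is touched by every channel in $S$. Moreover,
\begin{equation}\label{eq:shift}
\#\{\text{channels with tail $v$ that enter }X\}\le\#\{\text{channels with a port at $v$ that do not touch }X\}.
\end{equation}
\end{claim}
\begin{proof}
Let $X$ be the union of the sets given by Claim~\ref{clm:block}. They all contain $\head(b)$ and avoid $v$, so $X$ is tight. A channel that enters $X+v$ but not $X$ is counted on the right of~\eqref{eq:shift}. A channel counted on the left enters $X$ but not $X+v$. Now use $\rho_\varphi(X+v)\ge k=\rho_\varphi(X)$.
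\end{proof}

\begin{claim}\label{clm:two}
Let $\varphi$ be feasible, let $b\ne b'$ be ports of the same channel $\sigma$, and let $\sigma'$ be a channel with no ports. Then $\varphi[b\to\sigma']$ or $\varphi[b'\to\sigma']$ is feasible.
\end{claim}
\begin{proof}
Otherwise Claim~\ref{clm:block} gives tight sets $X$ for $b$ and $X'$ for $b'$. Both contain $\tail(\sigma')$, so they intersect. The channel $\sigma$ enters both sets but does not touch $X\cap X'$, so its contribution is strictly submodular. Hence
$2k=\rho_\varphi(X)+\rho_\varphi(X')>\rho_\varphi(X\cap X')+\rho_\varphi(X\cup X')\ge 2k$, a contradiction.
\end{proof}

\subsection{Finding a Cheapest Feasible Assignment}

\begin{claim}\label{clm:minimal}
A feasible assignment remains feasible on some subset of the ports that has exactly $k$ ports at each node of $Q-r$.
\end{claim}
\begin{proof}
Take a minimal feasible subset and a node $t\ne r$. For each port $b$ at $t$ there is a tight set $X_b\ni t$, entered by $\varphi(b)$, in which $b$ is the only port of $\varphi(b)$. The channels $\varphi(b)$ are therefore distinct, and they all enter the tight set $\bigcap_b X_b$. So there are at most $k$ ports at $t$. The set $\{t\}$ shows that there are at least $k$.
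\end{proof}

We now express feasibility by a determinant. The matrix is the usual representation of a union of $k$ graphic matroids~\cite{Whi88}, except that the ports of a channel share their coefficients. The proof that it is nonsingular uses generic network codes, as in Koetter and M\'edard~\cite{KM03}.

Give each channel $\sigma$ a vector $c_\sigma$ of $k$ indeterminates. Give each node $t\ne r$ a vector $x_t$ of $k$ unknowns, and put $x_r=0$. The \emph{row} of a port $b$ is the linear form
\[
\langle c_{\varphi(b)},\,x_{\head(b)}-x_{\tail(\varphi(b))}\rangle .
\]

\begin{claim}\label{clm:det}
Suppose that there are exactly $k$ ports at each node of $Q-r$. Then $\varphi$ is feasible if and only if the rows are linearly independent.
\end{claim}
\begin{proof}
Suppose that the rows are independent, and let $X\subseteq Q-r$ be nonempty. The forms $\langle c,x_s-x_t\rangle$ with $s,t\in X$ span a space of dimension $k(|X|-1)$. Modulo this space, a row of a port in $X$ vanishes if its channel does not enter $X$, and any two such rows of the same channel are equal. There are $k|X|$ ports in $X$, so $\rho_\varphi(X)\ge k$.

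Conversely, let $\varphi$ be feasible. Introduce a variable $\beta_{\sigma\sigma'}$ whenever $\sigma'$ has a port at $\tail(\sigma)$, and a vector $\gamma_\sigma$ of $k$ variables whenever $\tail(\sigma)=r$. All other entries of $\beta$ and $\gamma$ are zero. Define the vectors $c_\sigma$ by $c=\beta c+\gamma$.

Fix $t\neq r$. By Menger's theorem there are $k$ paths from $r$ to $t$ that use each channel at most once in total, where a step goes from the tail of a channel to one of its ports. Set $\beta=1$ on consecutive channels of these paths, give their first channels the $k$ unit vectors, and set all other variables to zero. Then $I-\beta$ is invertible, and the vectors $c_{\varphi(b)}$ of the $k$ ports at $t$ form a basis. These are nonvanishing conditions on rational functions, so some numerical choice of $\beta,\gamma$ satisfies them for all $t$ at once.

For this choice, suppose that all rows vanish at $x$, and put $s_\sigma=\langle c_\sigma,x_{\tail(\sigma)}\rangle$. Then $\langle c_{\sigma'},x_t\rangle=s_{\sigma'}$ whenever $\sigma'$ has a port at $t$. Hence $s=\beta s$, and so $s=0$. Each $x_t$ is now orthogonal to a basis, so $x=0$.
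\end{proof}

\begin{lemma}\label{lem:select}
Suppose that each port of a channel system of polynomial size has a list of permitted channels, each with cost $0$ or $1$. If some feasible assignment respects the lists, then one of minimum total cost can be found in $\RNC$.
\end{lemma}
\begin{proof}
Let $n_t\ge k$ be the number of ports at $t$. Add $n_t-k$ columns for each $t\neq r$. Fill them with new indeterminates in the rows of the ports at $t$, and with zeros elsewhere. This gives a square matrix $M_\varphi$. Expand $\det M_\varphi$ along the new columns. There is one term for each way of leaving $k$ ports at every node, and different terms involve different monomials in the new indeterminates. By Claims~\ref{clm:minimal} and~\ref{clm:det}, $\det M_\varphi\not\equiv0$ exactly when $\varphi$ is feasible.

Scale the costs and perturb them randomly to polynomially bounded integer weights $w(b,\sigma)$. By the isolation lemma~\cite{MVV87}, with high probability there is a unique feasible assignment $\varphi^*$ of minimum weight, and it has minimum cost. Form the matrix whose row $b$ is the sum, over permitted $\sigma$, of $z^{w(b,\sigma)}$ times the row that $b$ has when assigned to $\sigma$. By multilinearity its determinant is $\sum_\varphi z^{w(\varphi)}\det M_\varphi$. Substitute random integers from a polynomial range for all indeterminates except $z$. With high probability $\det M_{\varphi^*}$ stays nonzero, so the lowest power of $z$ is $z^{w(\varphi^*)}$. This power survives restricting the list of $b$ to $\{\sigma\}$ exactly when $\varphi^*(b)=\sigma$. All these determinants can be computed simultaneously in $\NC$~\cite{BCP83}.
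\end{proof}

\section{Splitting Off Many Vertices at Once}\label{sec:split}

The following objects record the result of splitting off a set.

\begin{definition}
Let $W\subseteq V-r$, with $d^-=d^+$ on $W$. A \emph{link} is a trail whose ends are outside $W$ and whose interior vertices, if any, are in $W$. A \emph{$W$-decomposition} is a partition of the arcs into links and closed trails inside $W$, called its \emph{members}. Its \emph{quotient} is the digraph on $V\setminus W$ with one arc for each link whose ends are distinct.

The decomposition is \emph{short} if every member visits at most $L$ vertices of $W$, each only once. In particular, its closed trails inside $W$ are cycles. The set $W$ is \emph{light} if each $v\in W$ is incident with at most $\eps k$ arcs whose other end is in $W$.
\end{definition}

A quotient of an Eulerian digraph is Eulerian, and no degree increases. For a set $U\subseteq V-r$, an arc is \emph{inner} if both its ends are in $U$. It is an \emph{entry} if it goes from $V\setminus U$ to $U$, and an \emph{exit} if it goes from $U$ to $V\setminus(U+r)$.

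\subsection{Sampling}

In this subsection and the next, $D$ is Eulerian and rooted $k$-connected, and $R\subseteq V-r$ is a set of vertices of degree at most $2k$. In the underlying undirected graph the cut of $X$ has size $2\rho(X)$, so the minimum cut is at least $2k$.

For $v\in R$, let $\mathcal C_v$ be the family of sets $X\subseteq V\setminus\{r,v\}$ such that $\rho(X)\le1.1k$ and at most $\eps k$ arcs enter $v$ from outside $X$. These families can be listed using Theorem~\ref{thm:count}. The \emph{$X$-arcs} of $v$ are the arcs from $v$ into $X$, together with the arcs into $v$ from outside $X$.

\begin{claim}\label{clm:chain}
The family $\mathcal C_v$ is a chain under inclusion.
\end{claim}
\begin{proof}
Suppose that $X,Y\in\mathcal C_v$ are incomparable. Let $e$ count the arcs, in either direction, between $X\cap Y$ and $V\setminus(X\cup Y)$. The arcs into $v$ alone give $e\ge k-2\eps k$. The standard identity for undirected cuts gives
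\[
2.2k\ge\rho(X)+\rho(Y)=\rho(X\setminus Y)+\rho(Y\setminus X)+e\ge 3k-2\eps k,
\]
which is false.
\end{proof}

\begin{algorithm}[H]
\caption{SampleVertices$(D,R)$}\label{alg:sample}
Put each vertex of $R$ into $U_0$ independently with probability $p$.\\
Discard $v\in U_0$ if more than $\eps k$ arcs at $v$ have their other end in $U_0$.\\
Discard $v\in U_0$ if, for some $X\in\mathcal C_v$, more than half of the $X$-arcs of $v$ have their other end in $U_0$.\\
\Return{the set $U$ of vertices of $U_0$ that were not discarded.}
\end{algorithm}

\begin{claim}\label{clm:survive}
The set $U$ is light, and each $v\in R$ belongs to $U$ with probability at least $p/2$.
\end{claim}
\begin{proof}
Lightness follows from the first discarding rule. Condition on $v\in U_0$, and \emph{mark} an arc at $v$ if its other end is in $U_0$. There are at most $4k$ arcs at $v$, each marked with probability at most $p$. By Markov's inequality, the first rule applies with probability at most $0.04$.

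By Claim~\ref{clm:chain}, we can order the arcs leaving $v$, and separately the arcs entering $v$, so that for every $X\in\mathcal C_v$ the $X$-arcs form a prefix of each order. If the second rule applies, more than half of some prefix is marked. If its length lies in $(2^{i-1},2^i]$, then more than $2^{i-2}$ of the first $2^i$ arcs in that order are marked. For a fixed order and a fixed $i$, this has probability at most $4p$. So the second rule applies with probability at most $8p(\log N+3)<0.01$.
\end{proof}

The next claim is a union bound over cuts in the style of Karger~\cite{Kar99}.

\begin{claim}\label{clm:sparse}
With high probability, every nonempty $X\subseteq V-r$ is entered by at most $\rho(X)/20$ inner arcs.
\end{claim}
\begin{proof}
For $w\in X$, let $a_w$ be the minimum of $\eps k$ and the number of arcs into $w$ from outside $X$. Since $U$ is light, at most $\sum_{w\in U_0\cap X}a_w$ inner arcs enter $X$. This is a sum of independent terms in $[0,\eps k]$ with mean at most $p\rho(X)\le\rho(X)/120$. By the Chernoff bound, it exceeds $\rho(X)/20$ with probability at most
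\[
2^{-\rho(X)/(20\eps k)}=N^{-100\rho(X)/k}.
\]
For $j\ge1$, Theorem~\ref{thm:count} gives at most $(2N)^{2(j+1)}\le N^{8j}$ sets with $jk\le\rho(X)<(j+1)k$. The total failure probability is at most $\sum_{j\geq1}N^{-92j}$.
\end{proof}

\subsection{Assigning the Inner Arcs}

Regard $D$ as a channel system with node set $V$. Every arc is a channel, and every arc not entering $r$ is also a port. Assigning each port to itself is feasible.

\begin{definition}
A set $U\subseteq V-r$ is \emph{admissible} if there is a feasible assignment that maps every inner arc $(v,w)$ to an entry into $v$, and every other port to itself.
\end{definition}

\begin{lemma}\label{lem:admissible}
With high probability, the output of Algorithm~\ref{alg:sample} is admissible.
\end{lemma}
\begin{proof}
Assume the conclusion of Claim~\ref{clm:sparse}. Start with every port assigned to itself. As long as feasibility allows it, move an inner arc that is still assigned to itself to an entry into its tail. Let $\varphi$ be the result, and suppose that an inner arc $b=(v,w)$ is still assigned to itself.

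Apply Claim~\ref{clm:shift} with $S$ the set of entries into $v$, which is nonempty because $U$ is light. We get a tight set $X$, with $w\in X$ and $v\notin X$, that is touched by every entry into $v$. Let $o_1$ and $o_0$ count the arcs from $v$ into $X\cap U$ and into $X\setminus U$, respectively. Let $i_1$ and $i_0$ count the arcs into $v$ from $U\setminus X$ and from $V\setminus(U\cup X)$, respectively.

Each of the $i_0$ entries touches $X$ through a port. That port is an inner arc from $v$ into $X$, and it is not $b$. Thus $i_0<o_1$.

Next consider~\eqref{eq:shift}. Its left side is at least $o_0+1$, since it counts $b$ and the exits from $v$ into $X$. For the right side, the entries into $v$ all touch $X$. So does the channel of an inner arc $(x,v)$ with $x\in X$, because this channel has its tail or a port at $x$. The right side is therefore at most $i_1$, and $o_0<i_1$.

Hence $i_0+o_0<i_1+o_1$, so more than half of the $X$-arcs of $v$ have their other end in $U\subseteq U_0$. Also, $i_0+i_1<o_1+i_1\le\eps k$. Finally, every non-inner arc entering $X$ is a channel entering $X$, so $\rho(X)\le k+\rho(X)/20$, and $\rho(X)\le1.1k$. Thus $X\in\mathcal C_v$, and $v$ should have been discarded.
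\end{proof}

\subsection{Fork Removal}

We now turn an admissible set into a decomposition. Here $D$ need not be Eulerian.

\begin{lemma}\label{lem:decompose}
Let $D$ be rooted $k$-connected, and let $U$ be admissible, with $d^-=d^+$ on $U$. A $U$-decomposition with rooted $k$-connected quotient can be computed in $\RNC$.
\end{lemma}
\begin{proof}
Put $T=V\setminus U$. By Lemma~\ref{lem:select} we can find an assignment witnessing admissibility. Under it, all ports at vertices of $U$ are assigned to entries.

\emph{Assigning the exits.} There is a feasible assignment in which, in addition, every exit $(w,t)$ has the same channel as some arc into $w$. To see this, move the exits one at a time. If an exit from $w$ could not be moved, apply Claim~\ref{clm:shift} with $S$ the set of channels having a port at $w$. The left side of~\eqref{eq:shift} would be positive and the right side would be zero. We find such an assignment with a second call to Lemma~\ref{lem:select}.

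From now on, keep only the nodes in $T$, the channels with tails in $T$, and the ports with heads in $T-r$. The assignment remains feasible, since $\rho_\varphi(X)$ is unchanged for $X\subseteq T-r$.

\emph{Routes and spare trails.} The \emph{parent} of an exit is a chosen arc into its tail with the same channel. The parent of an inner arc is the entry to which it was assigned. Following parents backwards from a port gives its \emph{route}, a trail of at most three arcs whose first arc is the channel of the port. An arc is \emph{used} if it lies on a route. The \emph{children} of an arc are the used arcs of which it is the parent. A \emph{fork} is an arc with at least two children. For $v\in U$, let
\[
e(v)=\sum_{\text{used arcs $a$ into }v}(\text{number of children of }a-1).
\]
This is the number of used arcs leaving $v$ minus the number entering $v$. So among the unused arcs, $e(v)$ more enter $v$ than leave it. At each $v\in U$, pair every unused leaving arc with a distinct unused entering arc. This partitions the unused arcs into links, closed trails inside $U$, and trails from $T$ to $U$. We call the last kind \emph{spare}. Exactly $e(v)$ spare trails end at $v$, and the first arc of a spare trail is a channel with no ports.

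\emph{Moves.} Let $a$ be a fork into $v$, and let $a'$ be a child of $a$ that lies on exactly one route, say the route of $b$. A \emph{move} replaces the part of this route before $a'$ with a spare trail ending at $v$. Thus $b$ is reassigned to the first arc of that trail. A move creates no fork. It reduces both $e(v)$ and the number of spare trails ending at $v$ by one.

We first eliminate the forks that are inner arcs. Their children are exits, so each lies on exactly one route. We then eliminate the forks that are entries. By that time each of their children also lies on exactly one route.

Both stages proceed in rounds. For each fork of the current stage, with $j$ children, form $\lfloor j/2\rfloor$ disjoint pairs of children. Give every pair its own spare trail, which is possible because $\lfloor j/2\rfloor\le j-1$. Select one child of each pair by a fair coin. Using Lemma~\ref{lem:select}, move as many selected children to their spare trails as feasibility allows, with all other ports fixed.

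To analyze a round, imagine treating the pairs one at a time, tossing the coin of a pair only when it is reached, and making the selected move if it is feasible. When a pair is reached, its two ports still share a channel, and the first arc of its spare trail has no ports. By Claim~\ref{clm:two}, the move succeeds with probability at least $1/2$. The algorithm makes at least as many moves as this process. So if $\Phi=\sum(j-1)$ over the forks of the stage, the expected number of moves is at least $\frac12\sum\lfloor j/2\rfloor\ge\Phi/4$. Each move reduces $\Phi$ by one, and hence $O(\log N)$ rounds suffice with high probability.

At the end there are no forks and no spare trails. The routes are arc-disjoint links, and together with the unused trails they form a $U$-decomposition. Each channel has at most one port, so feasibility says that the quotient is rooted $k$-connected.
\end{proof}

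\subsection{Shortening the Trails}

The trails of Lemma~\ref{lem:decompose} may be long. We shorten them by keeping half of $U$ in the digraph.

\begin{lemma}\label{lem:reduce}
Let $D$ be Eulerian and rooted $k$-connected, and let $R\subseteq V-r$ consist of vertices of degree at most $2k$. There is an $\RNC$ algorithm that outputs a light set $W\subseteq R$ and, with high probability, a short $W$-decomposition with rooted $k$-connected quotient. Each $v\in R$ belongs to $W$ with probability at least $p/4$.
\end{lemma}
\begin{proof}
Run Algorithm~\ref{alg:sample}, and apply Lemma~\ref{lem:decompose} to its output $U$. Then put each vertex of $U$ into $W$ independently with probability $1/2$. Cut all trails at the vertices of $U\setminus W$, obtaining a $W$-decomposition.

Fix an arc and follow its original trail forwards, cyclically if the trail is closed. The probability that we meet $L$ distinct vertices of $U$, and that the first $L$ are all in $W$, is at most $2^{-L}$. So with high probability every new member has at most $L$ distinct vertices of $W$. For each such vertex in turn, cut out the segments between consecutive visits to it, and make them closed trails. After $L$ parallel steps the decomposition is short. The ends of the links have not changed.

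Some link may now start and end at the same vertex $x\in U\setminus W$. Write it as $x\to w\to\cdots\to x$. Since $U$ is light, at most $\eps k$ such links have first interior vertex $w$. For the same reason, there are at least $k-\eps k$ links $t\to w\to t'$ with $t,t'\notin U$ in the original decomposition. Give each link of the first kind its own link of the second kind, and replace the two by
\[
t\to w\to\cdots\to x\qquad\text{and}\qquad x\to w\to t'.
\]
The decomposition remains short, and no link now starts and ends at the same vertex of $U\setminus W$.

It remains to check that every nonempty $X\subseteq V\setminus(W+r)$ is entered by $k$ arcs of the new quotient. The arcs of the old quotient have become arc-disjoint walks in the new one, with the same ends. This handles every $X\not\subseteq U$. If $X\subseteq U$ and $|X|\ge2$, then at least $2(k-\eps k)\ge k$ entries go into $X$, and each is a link. If $X=\{x\}\subseteq U$, then each of the at least $k$ arcs into $x$ ends a link that starts at another vertex.
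\end{proof}

\section{Restoring the Removed Vertices}\label{sec:restore}

Let $D$ be rooted $k$-connected, and let $W_0$ be a light set with $d^-=d^+$ on $W_0$. Suppose that we have a short $W_0$-decomposition and a $k$-packing of its quotient. In this section we extend the packing to $D$.

We maintain a set $W\subseteq W_0$, a short $W$-decomposition, and a $k$-packing of its quotient. We view the packing as a coloring of some links with the colors $1,\dots,k$. The links of each color are \emph{ordered} by the depth of their last vertex in that color's arborescence, with ties broken arbitrarily.

A link of the initial decomposition with exactly one interior vertex $x$ is called \emph{fresh at $x$}. It stays fresh until $x$ leaves $W$ or a cycle is inserted into it, as described below. Until then its color does not change. Since $W_0$ is light, at least $d(x)-\eps k$ links are initially fresh at $x$.

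\subsection{Restoring a Single Batch}

The next procedure removes a set $Z$ from $W$. A cycle of the decomposition is \emph{lonely} if it has exactly one vertex $v$ in $Z$. The predecessor of $v$ on that cycle is its \emph{anchor}.

\begin{algorithm}[H]
\caption{Promote$(Z)$}\label{alg:promote}
For each lonely cycle, with anchor $x$, choose its own fresh link $t\to x\to t'$, called its \emph{host}. Insert the cycle into the host at $x$. The resulting trail keeps the color of the host and its place in the order.\\
Cut all trails and cycles at the vertices of $Z$ into \emph{pieces}.\\
Let each piece ending outside $Z$ keep the color of its trail.\\
For each $v\in Z$ and each color on a trail through $v$, give that color to the piece ending at $v$ of the \emph{first} such trail. Leave all other pieces ending at $v$ uncolored.\\
For each $v\in Z$, give the colors missing at $v$ to uncolored pieces ending at $v$, as in Claim~\ref{clm:fill}.
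\end{algorithm}

The pieces form a short $(W\setminus Z)$-decomposition. Indeed, a trail created in Line 1 repeats only the anchor, and it is cut between the two visits. No piece starts and ends at the same vertex of $Z$.

Each insertion at $x$ permanently removes from the cycles an arc leaving $x$ inside $W_0$. Hence, over all calls,
\begin{equation}\label{eq:hosts}
\text{at most $\eps k$ links that are fresh at $x$ are ever used as hosts.}
\end{equation}
In particular, there are always enough hosts.

\begin{claim}\label{clm:kept}
After Line 4, the pieces of color $c$ form an arborescence on the set consisting of $V\setminus W$ and the vertices of $Z$ that lie on a trail of color $c$.
\end{claim}
\begin{proof}
Each vertex $y\neq r$ of this set is entered by exactly one piece of color $c$, and that piece starts in the set. If it is the $j$th piece of the $i$th trail of color $c$, give $y$ the key $(i,j)$. Give $r$ the key $(0,0)$, and compare keys lexicographically.

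Let $x$ be the start of the piece entering $y$. If $j>1$, then $x\in Z$ ends piece $j-1$ of trail $i$, so its key is at most $(i,j-1)$. If $j=1$, then $x$ is the root or the last vertex of an earlier trail of color $c$. In both cases $x$ has a smaller key than $y$, so there is no cycle.
\end{proof}

Consider the pieces ending at $v\in Z$ that are uncolored after Line 4. Let $g(v)$ be the number that start in $Z$, and let $h(v)$ be the number that start outside $W$.

\begin{claim}\label{clm:fill}
If $h(v)\ge Kg(v)$ for all $v\in Z$, then Line 5 can be carried out in $\RNC$ so that every color becomes an arborescence on $(V\setminus W)\cup Z$.
\end{claim}
\begin{proof}
Let $M(v)$ be the set of colors missing at $v$. Since $d(v)\ge k$, we have $|M(v)|\le g(v)+h(v)$. Number the vertices of $Z$, and declare each color \emph{ascending} or \emph{descending} by a fair coin.

If $|M(v)|\le h(v)$, use only pieces that start outside $W$. Otherwise $g(v)\geq1$ and $|M(v)|>Kg(v)\ge K$. By Hoeffding's inequality, except with probability $2e^{-K/8}\le 2N^{-18}$, the set $M(v)$ has at least $|M(v)|/4\ge g(v)$ colors of each kind. Choose $|M(v)|-h(v)$ of the uncolored pieces that start in $Z$. Give such a piece an ascending color if it starts at a lower-numbered vertex than $v$, and a descending color otherwise. Give the remaining missing colors to the pieces that start outside $W$.

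Every vertex other than $r$ is now entered once in each color. Follow color $c$ backwards from a vertex where it was missing. While we remain among such vertices, their numbers are strictly monotone. We therefore reach the arborescence of Claim~\ref{clm:kept}.
\end{proof}

\subsection{Choosing the Batches}

\begin{lemma}\label{lem:restore}
Let $D$ be rooted $k$-connected, and let $W_0$ be light, with $d^-=d^+$ on $W_0$. Given a short $W_0$-decomposition and a $k$-packing of its quotient, a $k$-packing of $D$ can be computed in $\RNC$.
\end{lemma}
\begin{proof}
\emph{The first batch.} Let $Z$ consist of the vertices whose fresh links carry fewer than $0.9k$ distinct colors. Run Promote$(Z)$ with arbitrary hosts. For $v\in Z$, fewer than $0.9k$ of the first arcs of its fresh links are colored in Line 4. So $h(v)\ge0.1k-\eps k$. A piece from $Z$ to $v$ ends with an arc inside $W_0$, so $g(v)\le\eps k$. As $K\eps=0.05$, Claim~\ref{clm:fill} applies.

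\emph{Hosts in later batches.} By~\eqref{eq:hosts}, from now on the fresh links at any vertex of $W$ carry at least $0.9k-\eps k$ colors. Moreover, at most $2\eps k$ members through it are not fresh. Let $\Gamma(v)$ be the set of colors that occur on a fresh link at $v$ and on no other kind of link through $v$. Then $|\Gamma(v)|\ge0.9k-3\eps k$.

For a lonely cycle through $v\in Z$ with anchor $x$, we require the host to have a color in $\Gamma(v)$. There are at least $0.8k-4\eps k>\eps k$ such fresh links at $x$, and at most $\eps k$ cycles have anchor $x$. So any maximal matching between lonely cycles and permitted hosts covers all the cycles.

\emph{Sampling a batch.} For $v\in W$, let $F(v)$ consist of all members through $v$, including cycles and uncolored links, except for the first link of each color through $v$. Sample $Z_0\subseteq W$ at rate
\[
q=\frac1{2L(K+1)}.
\]
Put $v\in Z_0$ into $Z$ if at most $|F(v)|/(K+1)$ members of $F(v)$ contain another vertex of $Z_0$. Each member has at most $L$ vertices in $W$. By Markov's inequality, each $v\in W$ therefore joins $Z$ with probability at least $q/2$.

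We check that Claim~\ref{clm:fill} applies to $Z$. Fix $v\in Z$. The only new trails through $v$ created in Line 1 have colors in $\Gamma(v)$, so the set of colors through $v$ does not change. Hence $g(v)+h(v)=|F(v)|$.

Now take an uncolored piece from $Z$ to $v$. It lies on an old member that contains another vertex of $Z\subseteq Z_0$. If this member is a cycle or an uncolored link, it belongs to $F(v)$. If it has a color $c$, then $c\notin\Gamma(v)$, because the link is not fresh. So Line 1 added no trail of color $c$ through $v$. Since the piece was left uncolored, the link was not the first of its color through $v$, and again it belongs to $F(v)$. It follows that $g(v)\le|F(v)|/(K+1)$, that is, $h(v)\ge Kg(v)$.

After $O(q^{-1}\log N)=O(\log^3N)$ batches, $W$ is empty with high probability. The quotient is then $D$ itself.
\end{proof}

\section{Final Algorithm for Eulerian Digraphs}\label{sec:final}

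Lemma~\ref{lem:reduce} requires degrees at most $2k$, which we arrange once at the start. To \emph{expand} a vertex $v\ne r$ of degree $d>2k$, replace it by $\lceil d/k\rceil$ copies. Distribute its arcs so that every copy receives equally many entering and leaving arcs, at most $k$ of each. Then join the copies in a directed cycle, with $k$ parallel arcs at each step.

\begin{claim}\label{clm:expand}
Expanding any set of such vertices in an Eulerian rooted $k$-connected digraph preserves both properties, and increases the size by at most a constant factor. The copies have degree at most $2k$. A $k$-packing of the expanded digraph yields one of the original digraph in $\NC$.
\end{claim}
\begin{proof}
The statements about degrees and size are immediate. A set that contains some but not all copies of a vertex is entered by $k$ new arcs. Every other set corresponds to a set of the original digraph with the same in-degree.

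Given an arborescence of the expanded digraph, keep for each original vertex $v\ne r$ the arc entering a copy of $v$ of minimum depth. This is an original arc, and its tail has smaller depth. The kept arcs therefore form an arborescence.
\end{proof}

\begin{algorithm}[H]
\caption{Pack$(D)$, for Eulerian $D$ with all non-root degrees at most $2k$}\label{alg:pack}
If $V=\{r\}$, return $k$ empty arborescences.\\
Apply Lemma~\ref{lem:reduce} with $R=V-r$, and let $D'$ be the quotient.\\
Run Pack$(D')$.\\
Extend the result to $D$ by Lemma~\ref{lem:restore}, and return it.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add $d^-(v)-d^+(v)$ arcs from each $v\ne r$ to $r$. This makes $D$ Eulerian, and no arborescence uses the added arcs. Expand all non-root vertices of degree greater than $2k$, and run Algorithm~\ref{alg:pack}.

Each quotient is again Eulerian and rooted $k$-connected, with non-root degrees at most $2k$. A non-root vertex is removed at each level with probability at least $p/4$. So with high probability the recursion has $O(p^{-1}\log N)=O(\log^2N)$ levels. Every level makes one recursive call and otherwise runs in $\RNC$. A union bound over the levels and Claim~\ref{clm:expand} complete the proof.
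\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Choose $r\in T$, and expand the vertices outside $T$ of degree greater than $2k$. Apply Lemma~\ref{lem:reduce} repeatedly, with $R$ the set of remaining vertices outside $T$. After $O(\log^2N)$ levels, with high probability only $T$ remains. The final digraph is Eulerian and rooted $k$-connected, and hence $k$-arc-connected. Substituting links level by level turns its arcs into arc-disjoint trails of the expanded digraph. Contracting the copies of each vertex gives the required trails of $D$.
\end{proof}

\section{Generalizing to Other Digraphs}\label{sec:general}

Lemmas~\ref{lem:decompose} and~\ref{lem:restore} need balanced degrees only at the vertices being removed. In an arbitrary digraph we apply them to an independent set.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $n'=|V|-1\geq1$. We first pass to a rooted $k$-connected subgraph in which every non-root vertex has in-degree exactly $k$ and no arc enters $r$. To find it, take the arcs as channels, create $k$ ports at each $v\ne r$, and permit these ports to use the arcs into $v$. A feasible assignment exists by Claim~\ref{clm:minimal}, and Lemma~\ref{lem:select} finds one.

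The subgraph has $kn'$ arcs. So at least $n'/(k+1)$ non-root vertices have out-degree at most $k$, and each of them has at most $2k$ neighbors. A maximal independent set $U$ among these vertices satisfies
\[
|U|\ge\frac{n'}{(k+1)(2k+1)}.
\]
Add arcs from $U$ to $r$ so that $d^-=d^+$ on $U$. There are no inner arcs. Hence $U$ is admissible and light, and every $U$-decomposition is short. Apply Lemma~\ref{lem:decompose}, recurse on the quotient, and extend the result by Lemma~\ref{lem:restore}. There are $O(k^2\log N)$ levels, each of polylogarithmic depth and polynomial work.
\end{proof}

\section{Conclusions}

We have shown that Edmonds' arborescence packings can be constructed in $\RNC$ in Eulerian digraphs and in undirected graphs, for every $k$, and in arbitrary digraphs for polylogarithmic $k$. The same techniques split off any set of vertices of a $k$-connected Eulerian digraph in $\RNC$.

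Two questions remain. The first is whether arbitrary digraphs admit polylogarithmic depth for all $k$. Our method can only remove a vertex whose out-degree is at most its in-degree, and in general only about a $1/k$ fraction of the vertices need have this property. The second is derandomization. Deterministic matroid intersection would not suffice by itself, since our determinants share variables between rows, and fork removal relies on random guesses.

\end{document}
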